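\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Stability of syzygy bundles via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Jiang and Ren for slope-stability of syzygy bundles on varieties of Picard number $1$. It compares three values of one convex function, and it quotes only Kodaira vanishing, Riemann--Roch, and Bertini's theorem. The non-vanishing hypothesis of the criterion turns out to be unnecessary. As a consequence, we obtain stability on all Fano and weak Calabi--Yau varieties of Picard number $1$ and dimension between $2$ and $6$.
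\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field of characteristic $0$. A globally generated ample line bundle $L$ on a smooth projective variety $X$ of dimension $n$ determines a vector bundle
\[M_L:=\mathrm{Ker}\big(\mathrm{H}^0(X,L)\otimes \mathcal{O}_X\to L\big),\]
called its \emph{syzygy bundle}. Given an ample line bundle $H$, write $\mu_H(F)=c_1(F)H^{n-1}/\mathrm{rk}(F)$ for the \emph{slope} of a non-zero torsion-free sheaf $F$. The problem is to decide whether $M_L$ is \emph{$\mu_H$-stable}, that is, whether all its non-zero subsheaves of smaller rank have smaller slope.

The following results are the closest to this note.
\begin{enumerate}
\item Stability holds on curves of genus $g\geq 1$ when $\deg L>2g$, by Ein and Lazarsfeld \cite{EL}. It holds on simple abelian varieties by Caucci and Lahoz \cite{CL}.

\item Coand\u{a} \cite{Coanda} introduced the use of Green's vanishing theorem \cite[Theorem~3.a.1]{Green} in this problem. With his method, Ein, Lazarsfeld, and Mustopa \cite[Proposition~C]{ELM} treated sufficiently ample $L$ when $n\geq 2$ and $\mathrm{Pic}(X)\cong\mathbb{Z}$. Rekuski \cite{Rekuski} later removed the condition on the Picard group.

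\item Jiang and Ren \cite[Theorem~1.1]{JR} found a condition on the Hilbert polynomial which gives stability for every $L$ when $n\geq 2$, $\rho(X)=1$, and $-K_X$ is nef.

\item Sarkar \cite{Sarkar} proved stability for every $L$ when $n\geq 2$, $\rho(X)=1$, and all ample line bundles have at least two independent sections. This contains the result of Jiang and Ren except when the ample generator has a one-dimensional space of sections. He also showed that $\rho(X)=1$ alone is not enough.
\end{enumerate}

Our purpose is to give a short and direct proof of the whole criterion of Jiang and Ren.

\subsection{The criterion}
Let $P_H(t)=\sum_{i=0}^n a_it^i$ denote the \emph{Hilbert polynomial} of $H$, so that $P_H(j)=\chi(X,H^{\otimes j})$ for $j\in\mathbb{Z}$. We write $\equiv$ for numerical equivalence. We prove the criterion in the following stronger form.

\begin{thm}\label{thm main}
Let $H$ be an ample line bundle on a smooth projective variety $X$ of dimension $n\geq 2$. Suppose that
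\begin{enumerate}
\item $\rho(X)=1$, and $H$ generates $\mathrm{Pic}(X)$ modulo numerical equivalence;
\item $-K_X$ is nef;
\item $P_H$ is a convex function on $[1,\infty)$.
\end{enumerate}
Then $M_L$ is $\mu_H$-stable for every globally generated ample line bundle $L$ on $X$.
\end{thm}

\begin{rmk}\label{rmk JR}
In place of (3), \cite[Theorem~1.1]{JR} assumes that $P_H(1)>0$ and that $a_i\geq 0$ for all $i\geq 2$. The second assumption gives $P_H''(t)\geq 0$ for $t\geq 0$, hence (3). The first is not needed.
\end{rmk}

The proofs in \cite{JR} and \cite{Sarkar} both show that the entire sequence $(\mathrm{h}^0(X,H^{\otimes j})-1)/j$ is non-decreasing, and examine when two consecutive terms can be equal. This is done by estimates on the coefficients of $P_H$ in \cite{JR}, and by a regular sequence and a Hilbert series computation in \cite{Sarkar}. Stability then follows from Green's theorem and a cohomological criterion for the exterior powers of $M_L$.

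The argument below needs neither the monotonicity nor its equality cases. A destabilizing subsheaf produces, through one determinant, a large linear system of smaller degree than $L$. Convexity then makes $|H|$ so large that every member of $|L|$ is a sum of divisors numerically equivalent to $H$. Bertini's theorem forbids this.

\subsection{An application}
Recall that $X$ is \emph{Fano} if $-K_X$ is ample, and \emph{weak Calabi--Yau} if $K_X\equiv 0$. Jiang and Ren \cite[Question~4.2]{JR} asked whether $M_L$ is always stable on such varieties when $\rho(X)=1$. They settled the Fano case for $n\leq 5$ and the weak Calabi--Yau case for $n\leq 4$, and Sarkar's theorem applies whenever $\mathrm{h}^0(X,H)\geq 2$. Our argument reaches dimension $6$ with no information on $\mathrm{h}^0(X,H)$.

\begin{thm}\label{thm six}
On a smooth Fano or weak Calabi--Yau variety $X$ with $\rho(X)=1$ and $2\leq \dim X\leq 6$, the bundle $M_L$ is $\mu_L$-stable for every globally generated ample line bundle $L$.
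\end{thm}

Section~\ref{section 2} contains the complete proof of Theorem~\ref{thm main}, and Section~\ref{section 3} that of Theorem~\ref{thm six}.

\section{The stability criterion on varieties of Picard number one}\label{section 2}
Two ideas in this section are borrowed. Lemma~\ref{lem det} is the special case of Green's theorem \cite[Theorem~3.a.1]{Green} that matters in Coand\u{a}'s method \cite{Coanda}. We prove it directly, using Green's device of evaluating at general points. Counting dimensions by adding divisors is classical \cite[Lemma~IV.5.5]{Hartshorne}, and the case of two summands is combined with Bertini's theorem in \cite[Section~2]{JR}.

We write $E(x)$ for the fibre of a sheaf $E$ at a point $x$.

\begin{lemma}\label{lem det}
Let $L$ be a globally generated line bundle on a smooth projective variety $X$. If $F\subset M_L$ is a subsheaf of rank $r>0$ and $N=(\det F)^{-1}$, then $\mathrm{h}^0(X,N)\geq r+1$.
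\end{lemma}

\begin{proof}
Put $V=\mathrm{H}^0(X,L)$. Being torsion-free, $F$ is locally free on an open set $U$ whose complement has codimension $\geq 2$. Fix a general point $y\in U$, so that $F(y)$ is an $r$-dimensional subspace of $V$.

Suppose that $\mathrm{h}^0(X,N)\leq r$. Vanishing at a general point is a non-trivial linear condition on any non-zero space of sections. So we can choose $x_1,\dots,x_r\in U$, one after another, such that neither $F(y)$ nor $\mathrm{H}^0(X,N)$ contains a non-zero section vanishing at all of them. Evaluation at these points gives a map
\[\varphi\colon F\hookrightarrow V\otimes\mathcal{O}_X\longrightarrow \bigoplus_{i=1}^r L(x_i)\otimes\mathcal{O}_X\cong\mathcal{O}_X^{\oplus r}\]
which is invertible at $y$. Hence $\det\varphi$ is a non-zero section of $N$ over $U$, and it extends to $X$. But the $i$-th component of $\varphi$ is zero at $x_i$, because $M_L(x_i)\subset V$ consists of the sections vanishing at $x_i$. Thus $\det\varphi$ vanishes at $x_1,\dots,x_r$, contrary to their choice.
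\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Since $-K_X$ is nef, Kodaira vanishing and Riemann--Roch give $\mathrm{h}^0(X,A)=P_H(j)$ for every line bundle $A\equiv H^{\otimes j}$ with $j\geq 1$. Write $L\equiv H^{\otimes \ell}$ and $m=\dim|L|=\mathrm{rk}(M_L)$, and set
\[g(t):=P_H(t)-1-\frac{m}{\ell}\,t.\]

Suppose that a subsheaf $F\subset M_L$ of rank $0<r<m$ has $\mu_H(F)\geq\mu_H(M_L)$. If $N=(\det F)^{-1}\equiv H^{\otimes k}$, this inequality reads $km/\ell\leq r$, so $k<\ell$. By Lemma~\ref{lem det} we have $\mathrm{h}^0(X,N)\geq r+1\geq 2$, so $k\geq 1$ and $P_H(k)-1\geq r$. Therefore
\begin{equation}\label{eq k}
1\leq k<\ell,\qquad g(k)\geq 0,\qquad g(\ell)=0.
\end{equation}

We claim that
\begin{equation}\label{eq one}
g(1)<0.
\end{equation}
Write $L=H_1\otimes\dots\otimes H_\ell$ with all $H_i\equiv H$, for instance by taking $H_i=H$ for $i<\ell$. If $g(1)\geq 0$, then each $|H_i|$ has dimension at least $m/\ell>0$. The morphism
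\[|H_1|\times\dots\times|H_\ell|\longrightarrow |L|,\qquad (D_1,\dots,D_\ell)\longmapsto D_1+\dots+D_\ell\]
has finite fibres, since an effective divisor has only finitely many effective subdivisors. Its source is projective of dimension at least $m$, so it is surjective. As $\ell\geq 2$, no member of $|L|$ is a prime divisor. This contradicts Bertini's theorem: since $L$ is globally generated and ample and $n\geq 2$, a general member of $|L|$ is smooth and connected \cite[Corollaries~III.10.9 and~III.7.9]{Hartshorne}. This proves \eqref{eq one}.

Finally, $g$ is convex on $[1,\ell]$ by (3), so \eqref{eq k} and \eqref{eq one} give the contradiction
\[0\leq g(k)\leq \frac{\ell-k}{\ell-1}\,g(1)+\frac{k-1}{\ell-1}\,g(\ell)<0.\qedhere\]
\end{proof}

\section{Stability of syzygy bundles in dimension at most six}\label{section 3}
Condition (3) was used only in the last sentence of the proof above. Under (1) and (2) alone, \eqref{eq k} and \eqref{eq one} hold whenever $M_L$ is not stable. We combine this with the known signs of the top coefficients of $P_H$.

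\begin{proof}[Proof of Theorem~\ref{thm six}]
Let $H$ be an ample generator of $\mathrm{Pic}(X)$ modulo numerical equivalence. It defines the same notion of stability as $L$.

We begin as in \cite[Corollary~4.1]{JR}. By Riemann--Roch, $a_i=\mathrm{td}_{n-i}(X)H^i/i!$, and the first four Todd classes are
\[1,\qquad \frac{c_1}{2},\qquad \frac{c_1^2+c_2}{12},\qquad \frac{c_1c_2}{24}.\]
By Ou \cite[Corollary~1.5]{Ou}, a smooth complex projective variety with $c_1=-K_X$ nef satisfies $c_2\cdot D_1\cdots D_{n-2}\geq 0$ for all nef divisors $D_1,\dots,D_{n-2}$. The Lefschetz principle allows us to apply this to $X$. Hence $a_i\geq 0$ for $i\geq n-3$. If $n\leq 5$, then $P_H$ is convex on $[1,\infty)$ and Theorem~\ref{thm main} applies.

Now let $n=6$, and suppose that $M_L$ is not stable. By \eqref{eq k} and \eqref{eq one}, the polynomial $g$ has a root in $(1,k]$ and another at $\ell$. Since $g(1)<0$ and $a_6>0$, the number of its roots in $(1,\infty)$, counted with multiplicity, is odd. So there are at least three. By Descartes' rule of signs, the sequence of coefficients
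\[a_6,\quad a_5,\quad a_4,\quad a_3,\quad a_2,\quad a_1-\frac{m}{\ell},\quad a_0-1\]
changes sign at least three times. Its first four terms are non-negative, so
\[a_2<0,\qquad a_1>\frac{m}{\ell}>0,\qquad a_0<1.\]
If $X$ is Fano, then $a_0=\chi(X,\mathcal{O}_X)=1$ by Kodaira vanishing. If $K_X\equiv 0$, then $P_H(-t)=P_H(t)$ by Serre duality, so $a_1=0$. Either way we have a contradiction.
\end{proof}

\end{document}
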